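\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\mathbf A_t\big[#1\big]}

\begin{document}

\title[Randomly forced hyperbolic relaxation of Navier-Stokes]{Blow-up, metastable statistics and a pressure anomaly for a randomly forced hyperbolic relaxation of the incompressible Navier-Stokes equations}
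\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-parameter hyperbolic relaxation of Huang, Rohde, Yong and Zhang under a white-in-time force. For all values of the parameters, in two and three dimensions, noise on two interacting Fourier modes rules out stationary statistics: every solution blows up with positive probability and almost surely escapes to infinity. In two dimensions, however, for small parameters the solution survives for a stretched exponential time. During that time the ensemble and time averages of the velocity converge, with a rate, to the Navier-Stokes invariant measure, at every fixed Reynolds number. The pressure statistics converge to a wrong limit. The mean square pressure gradient exceeds its Navier-Stokes value by an explicit positive constant that does not depend on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

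The usual mathematical model of stationary turbulence on $\T^d=(\R/2\pi\Z)^d$, $d=2,3$, is the randomly forced Navier-Stokes system
\begin{equation}\label{eq:ns}
 \dive v=0,\qquad dv+\big(\dive(v\otimes v)+\nabla\Pi(v)-\Delta v\big)\,dt=dW,
\end{equation}
with pressure $\Pi(v)=-\Delta^{-1}\dive\dive(v\otimes v)$. Here $W$ is a Wiener process with values in a finite-dimensional space of solenoidal fields. The viscosity equals one and the amplitude of $W$ is arbitrary, so no Reynolds number is excluded. For $d=2$, Hairer and Mattingly \cite{HM06,HM08} proved under mild conditions that \eqref{eq:ns} has a unique invariant measure $\mu$ and that it is exponentially mixing.

Huang, Rohde, Yong and Zhang \cite{HRYZ} combined artificial compressibility with the relaxation of Brenier, Natalini and Puel \cite{BNP} to obtain a first-order hyperbolic approximation. With the same force it reads
\begin{equation}\label{eq:relax}
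\left\{\begin{aligned}
 &\epsilon\,\partial_tp+\dive u=0,\\
 &du+(\dive U+\nabla p)\,dt=dW,\\
 &\delta\,\partial_tU+\nabla u=u\otimes u-U,
\end{aligned}\right.
\end{equation}
where $\epsilon,\delta>0$. For $W=0$ and suitably prepared data, velocity and pressure converge on finite time intervals when $\epsilon\to0$ and $\delta=o(\sqrt\epsilon)$. This is shown in \cite{HRYZ} for $d=2$ and by Huang, Rohde and Zhang \cite{HRZ} for $d=3$. Wang and Lin \cite{WL1,WL2} constructed pressure correctors for less prepared data, showed that the uncorrected pressure can then fail to converge, and proved global existence for small critical data. An application put forward in \cite{HRZ} is the computation of turbulent statistics in the spirit of Lundgren \cite{Lundgren}. Deterministic estimates on finite intervals cannot decide whether \eqref{eq:relax} is suitable for this. We address the question in three steps.

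First, \eqref{eq:relax} has no stationary statistics at all, however small $\epsilon$ and $\delta$ are (Theorem~\ref{thm:blow}). Deterministic blow-up for related models was found by virial arguments of the type of Sideris \cite{Sideris}; see \cite{Escudero,IRZ,Schowe}. De Bouard and Debussche \cite{dBD} combined a virial argument with controllability to obtain noise-induced blow-up for Schr\"odinger equations. Our noise is solenoidal and may act on only two wave vectors, whereas the virial argument needs a localized compressive field. We produce one by passing the noise through the stress equation, adapting the scaling and saturation method of \cite{AS,GHM}.

Second, in two dimensions the system is metastable. It survives for a stretched exponential time and meanwhile samples $\mu$ (Theorem~\ref{thm:stat}). Stochastic incompressible limits on finite intervals were obtained in \cite{BFH,MMS}. Small-mass limits of stochastic wave equations, including their invariant measures, were studied in \cite{CF,Nguyen}. Here the approximate system has no invariant measure, so its stationary behaviour cannot be the starting point. We instead prove a pathwise estimate that is uniform in time and polynomial in the local H\"older norm of $W$. It rests on a Fourier compensator of Shizuta-Kawashima type \cite{SK}, used for $\epsilon\asymp\delta$ in \cite{WL2}, and on an exact cancellation between acoustic waves and the solenoidal flow.

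Third, the pressure convergence of \cite{HRYZ,HRZ} fails under white noise, even for perfectly prepared data, and we compute the defect (Theorem~\ref{thm:pressure}). The force has no gradient part, but it makes $\Pi(v)$ rough in time. As in Lighthill's analogy \cite{Lighthill}, this pressure radiates sound, and the roughness sustains an acoustic pressure of order one. Acoustic fluctuations caused by a noise that vanishes with the Mach number were studied in \cite{CCY}. We have not found the present mechanism or the resulting formula in the literature.

Section~\ref{sec:main} states the results and collects some tools. Section~\ref{sec:fixed} treats fixed parameters and Section~\ref{sec:limit} vanishing parameters. Section~\ref{sec:concl} lists what remains open.

\textbf{Notations.} We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\dive U)_i=\sum_j\partial_jU_{ij}$. The $L^2$ product is $\langle\cdot,\cdot\rangle$. For functions of mean zero, $\|f\|_k=\|(-\Delta)^{k/2}f\|_{L^2}$, which is nondecreasing in $k$. We set $\cQ=\nabla\Delta^{-1}\dive$, $\cP=I-\cQ$ and $B(v)=\cP\dive(v\otimes v)$, so that $\cQ\dive(v\otimes v)=-\nabla\Pi(v)$. Pressures and velocities always have mean zero. The filtration of $W$ is $(\cF_t)$. Constants may depend on $\epsilon,\delta$ in the local theory and in Section~\ref{sec:fixed}, and nowhere else.

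\section{Main results}\label{sec:main}

The force is
\[
 W(t,x)=\sum_{k\in\mathcal K}b_k\big(\cos(k\cdot x)\beta_k(t)+\sin(k\cdot x)\beta'_k(t)\big)=:\sum_jh_j(x)\beta_j(t).
\]
Here $\mathcal K\subset\Z^d\setminus\{0\}$ is finite and contains at most one of $\pm k$, the vectors $b_k\in\R^d\setminus\{0\}$ satisfy $b_k\cdot k=0$, and the Brownian motions are independent. We fix a norm $|\cdot|$ on $H_0=\operatorname{span}\{h_j\}$. Let $X=(p,u,U)$ be the maximal solution of \eqref{eq:relax} with datum $X_0$, and let $T_*\le\infty$ be its lifespan.

\subsection{Fixed parameters on $\T^2$ and $\T^3$}

We assume that two forced modes interact:
\begin{equation}\label{eq:N1}
 (b_k\cdot l)(b_l\cdot k)\ne0\quad\text{for some }k,l\in\mathcal K.
\end{equation}

\begin{theorem}\label{thm:blow}
Let $d\in\{2,3\}$, $\epsilon,\delta>0$ and $m\ge2$, and assume \eqref{eq:N1}.
\begin{enumerate}
\item For all $M,T>0$ there is $c>0$ such that $\Prob(T_*\le T)\ge c$ whenever $\|X_0\|_{H^m}\le M$.
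\item For every $X_0\in H^m$, almost surely $\|X(t)\|_{H^m}\to\infty$ as $t\uparrow T_*$, whether or not $T_*$ is finite.
\item System \eqref{eq:relax} has no invariant probability measure on $H^m$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=2$, condition \eqref{eq:N1} says that $\mathcal K$ contains two non-parallel vectors, and it is sharp. Otherwise the noise generates only shear flows, for which $\dive u=0$ and $\dive(u\otimes u)=0$. The forced modes of $(u,\dive U)$ then solve a stable linear system, and its stationary solution yields a stationary solution of \eqref{eq:relax}.
\end{remark}

\subsection{Vanishing parameters on $\T^2$}

Let $d=2$. We impose the condition of \cite{HM08}, which holds for instance for $\mathcal K=\{(1,0),(1,1)\}$:
\begin{equation}\label{eq:N2}
 \mathcal K\text{ generates }\Z^2\text{ and contains two vectors of different lengths.}
\end{equation}
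It implies \eqref{eq:N1}. Fix a smooth datum $X_0=(p_0,u_0,U_0)$ with $\dive u_0=0$. No relation between $p_0$, $U_0$ and $u_0$ is required. The small parameter is
\[
 \eta=\epsilon+\delta^2/\epsilon\ge2\delta .
\]
Thus $\eta\to0$ means exactly that $\epsilon\to0$ and $\delta=o(\sqrt\epsilon)$. An \emph{observable} is a $C^1$ function $\varphi:H^1(\T^2;\R^2)\to\R$ such that $\varphi$ and $D\varphi$ grow at most polynomially. Examples are the energy, the enstrophy and all polynomials in finitely many Fourier coefficients.

\begin{theorem}\label{thm:stat}
Assume \eqref{eq:N2}, let $\alpha>0$ be small enough, and put $T_\eta=\exp(\eta^{-\alpha})$. For all small $\eta$ there is a stopping time $\tau<T_*$ such that
\begin{equation}\label{eq:life}
 \Prob(\tau\le T_\eta)\le1/T_\eta .
\end{equation}
Moreover, there is $\gamma>0$ such that, for every observable $\varphi$ and all $1\le t\le T_\eta$,
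\begin{align}
 \big|\E\big[\varphi(u(t))\mathbf 1_{t<\tau}\big]-\mu(\varphi)\big|&\le C_\varphi\big(e^{-\gamma t}+\eta^{1/16}\big),\label{eq:ens}\\
 \E\Big|\frac1t\int_0^{t\wedge\tau}\varphi(u(s))\,ds-\mu(\varphi)\Big|^2&\le C_\varphi\big(t^{-1}+\eta^{1/16}\big).\label{eq:time}
\end{align}
\end{theorem}

So a single trajectory recovers the Navier-Stokes statistics, although by Theorem~\ref{thm:blow} it eventually escapes to infinity. For the pressure we introduce
\[
 \Gamma(v)=\sum_j\|D\Pi(v)h_j\|_0^2,\qquad \av{F}=\frac1t\,\E\int_0^{t\wedge\tau}F(s)\,ds .
\]
The function $\Gamma$ is the rate of quadratic variation of the Navier-Stokes pressure.

\begin{theorem}\label{thm:pressure}
Assume \eqref{eq:N2}, and let $\delta\le\epsilon^{1/2+\nu}$ with a fixed $\nu>0$. There is $\kappa=\kappa(\nu)>0$ such that, if $\alpha$ is small enough, then for all small $\epsilon$ and all $1\le t\le T_\eta$,
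\begin{align}
 \av{\|\nabla p\|_0^2}&=\int\|\nabla\Pi(v)\|_0^2\,d\mu(v)+\tfrac12\mu(\Gamma)+\mathcal O(t^{-1}+\epsilon^\kappa),\label{eq:p1}\\
 \av{\|\nabla(p-\Pi(\cP u))\|_0^2}&=\tfrac12\mu(\Gamma)+\mathcal O(t^{-1}+\epsilon^\kappa),\label{eq:p2}\\
 \epsilon^{-1}\av{\|\dive u\|_0^2}&=\tfrac12\mu(\Gamma)+\mathcal O(t^{-1}+\epsilon^\kappa).\label{eq:p3}
\end{align}
The constant $\mu(\Gamma)$ is finite and strictly positive.
\end{theorem}

By \eqref{eq:p3}, the $H^1$ error of the velocity is at least of order $\sqrt\epsilon$, in contrast with the deterministic rate $\epsilon+\delta$ of \cite{HRZ}. The pressure defect can be removed by averaging $p$ in time before taking statistics; see Remark~\ref{rem:filter}.

\subsection{Preliminaries}

We first describe the local theory. Put
\[
 \cL X=-\big(\epsilon^{-1}\dive u,\ \dive U+\nabla p,\ \delta^{-1}\nabla u\big),\qquad \cN(X)=\big(0,0,\delta^{-1}(u\otimes u-U)\big).
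\]
The operator $\cL$ generates a group of isometries for the norm $\|X\|_*^2=\epsilon\|p\|_{H^m}^2+\|u\|_{H^m}^2+\delta\|U\|_{H^m}^2$. With $\widetilde W=(0,W,0)$, system \eqref{eq:relax} means
\begin{equation}\label{eq:mild}
 X(t)=e^{t\cL}X_0+\int_0^te^{(t-s)\cL}\big(\cN(X(s))+\cL\widetilde W(s)\big)\,ds+\widetilde W(t).
\end{equation}
For $m\ge2$ the space $H^m$ is an algebra, so \eqref{eq:mild} is solved path by path by contraction. The existence time is bounded below in terms of $\|X_0\|_*$ and $\sup|W|$. Hence $\|X(t)\|_*\to\infty$ if $t\uparrow T_*<\infty$. The estimate $\|u\otimes u\|_{H^m}\le C\|u\|_{L^\infty}\|u\|_{H^m}$ shows that $T_*$ does not depend on $m$, and that the solution continues as long as $u$ stays bounded. It has the strong Markov property up to $T_*$.

For a path $f$ in a Banach space and $\lambda\ge1$, define $f^\lambda$ by $\partial_tf^\lambda=\lambda(f-f^\lambda)$ and $f^\lambda(0)=f(0)$. If $\|f(t)-f(s)\|\le H|t-s|^{1/3}$ whenever $|t-s|\le1$, then
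\begin{equation}\label{eq:avg}
 \|f(t)-f^\lambda(t)\|\le CH\lambda^{-1/3}.
\end{equation}
Indeed, $f(t)-f^\lambda(t)=e^{-\lambda t}(f(t)-f(0))+\lambda\int_0^te^{-\lambda r}(f(t)-f(t-r))\,dr$, and increments over a time $r$ are at most $H(r^{1/3}+r)$.

Now let $d=2$. Let $\mathcal H$ be the space of solenoidal $H^1$ fields of mean zero, and let $P_t$ be the Markov semigroup of \eqref{eq:ns} on $\mathcal H$. Set $\|\varphi\|_{(\vartheta)}=\sup_{v\in\mathcal H}e^{-\vartheta\|v\|_1^2}(|\varphi(v)|+\|D\varphi(v)\|)$.

\begin{lemma}[Theorem 1.4 of \cite{HM08}]\label{lem:HM}
Assume \eqref{eq:N2}. For every small enough $\vartheta>0$ there are $C,\gamma>0$ such that $\|P_t\varphi-\mu(\varphi)\|_{(\vartheta)}\le Ce^{-\gamma t}\|\varphi\|_{(\vartheta)}$ for all $t\ge0$ and all Fr\'echet differentiable $\varphi$.
\end{lemma}

We also need the standard exponential moments (compare \cite{HM06}), with a bounded perturbation of the drift.

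\begin{lemma}\label{lem:mom}
There is $\vartheta_0>0$ with the following property. Let $dv=(\Delta v-B(v)+g)\,dt+dW$ in $\mathcal H$, where $g$ is adapted and $\|g\|_1\le1$. Then, for $0<\vartheta\le\vartheta_0$ and $t\ge s$,
\[
 \E\big[e^{\vartheta\|v(t)\|_1^2}\,\big|\,\cF_s\big]+\E\big[e^{\frac\vartheta2\int_s^{s+1}\|v\|_2^2}\,\big|\,\cF_s\big]\le C_\vartheta\, e^{\vartheta\|v(s)\|_1^2}.
\]
\end{lemma}

\begin{proof}
The enstrophy $Z=\|v\|_1^2$ satisfies $dZ\le(C-\|v\|_2^2)\,dt+dM$, where $M$ is a local martingale with $d\langle M\rangle\le CZ\,dt\le C\|v\|_2^2\,dt$. For small $\vartheta$, the drift of $e^{\vartheta Z}$ is therefore at most $C_\vartheta-e^{\vartheta Z}$. Also, $\exp\big(\vartheta\big(Z(t)+\frac12\int_s^t\|v\|_2^2-C(t-s)\big)\big)$ is a supermartingale. These facts give the two bounds.
\end{proof}

Finally, $\Delta\Pi(v)=2\det\nabla v$ for $v\in\mathcal H$. Wente's inequality \cite{Wente,CLMS}, localized by a partition of unity, gives $\|\Pi(v)\|_1\le C\|v\|_1^2$. Hence $\|\nabla\Pi(v)\|_0^2$ and $\Gamma(v)$ are continuous polynomials on $\mathcal H$.

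\section{Fixed parameters: blow-up}\label{sec:fixed}

The spatial mean of $U$ solves a linear ODE and has no influence on the other unknowns. In Section~\ref{subsec:steer} we therefore discard it. Thus $U$ has mean zero, and $u\otimes u$ is replaced in $\cN$ by its mean-free part $[u\otimes u]^\circ$.

\subsection{Steering by two modes}\label{subsec:steer}

Call $\Xi\in H^m$ \emph{attainable} if, for all $M,\theta>0$, there are $t\in(0,\theta)$ and an event in $\cF_t$ of positive probability on which
\[
 T_*>t\quad\text{and}\quad\|X(t)-e^{t\cL}X_0-\Xi\|_*\le\theta\qquad\text{for every }X_0\text{ with }\|X_0\|_*\le M .
\]
The set $\cA$ of attainable vectors is closed. It is also stable under addition: one concatenates two events, using the independence of increments and the strong continuity of $e^{t\cL}$.

\begin{lemma}\label{lem:steer}
Let $\zeta$ and $S$ be trigonometric polynomials of mean zero.
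\begin{enumerate}
\item If $\zeta\in H_0$, then $(0,\zeta,0)\in\cA$.
\item If $\R(0,\zeta,0)\subset\cA$, then $(0,0,r[\zeta\otimes\zeta]^\circ)\in\cA$ for all $r\ge0$.
\item If $\R(0,0,S)\subset\cA$, then $\R(0,\dive S,0)\subset\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The event $\{\sup_{s\le t}|W(s)-s\zeta/t|\le t\}$ has positive probability. On it, for small $t$, the solution stays bounded uniformly in $\|X_0\|_*\le M$. Then \eqref{eq:mild} gives $X(t)=e^{t\cL}X_0+(0,\zeta,0)+\mathcal O(t)$.

(2) and (3). Let $\Xi=(0,\zeta,0)$ and $\lambda=t^{-1/2}$ in case (2), and let $\Xi=(0,0,S)$ and $\lambda=t^{-1}$ in case (3). We first attain $\lambda\Xi$. We then let the system run for a time $t$, on the event that the noise increment stays below $t$. Finally we attain $-\lambda\Xi$.

During the middle stage write $X=\lambda\Xi+Y$. For $Y$ in a bounded set,
\[
 \cL(\lambda\Xi)+\cN(\lambda\Xi+Y)=t^{-1}\Xi'+\mathcal O(t^{-1/2}),
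\]
where $\Xi'=(0,0,\delta^{-1}[\zeta\otimes\zeta]^\circ)$ in case (2), and $\Xi'=(0,-\dive S,-\delta^{-1}S)$ in case (3). By Duhamel's formula and a continuity argument, $Y$ stays bounded uniformly for small $t$, and
\[
 Y(t)=e^{t\cL}Y(0)+\Xi'+\mathcal O(t^{1/2}).
\]
Fix $t$ small. Then choose the durations and errors of the first and last stages small in terms of $\lambda$; in particular, the group changes $\lambda\Xi$ arbitrarily little during the last stage. This shows that $\Xi'\in\cA$. In case (3) we add $(0,0,\delta^{-1}S)$. Rescaling $\zeta$ or $S$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:slab}
Assume \eqref{eq:N1}. There are $n\in\Z^d$ and $c\in\R^d$ with $c\cdot n=1$ such that $(0,c\,g(n\cdot x),0)\in\cA$ for every smooth $2\pi$-periodic function $g$ of mean zero.
\end{lemma}

\begin{proof}
The set $V=\{\zeta:\R(0,\zeta,0)\subset\cA\}$ is a closed vector space containing $H_0$. Say that a pair $(a,k)$ is good if $a\cos(k\cdot x+\phi)\in V$ for all $\phi$. Let $(a,k)$ and $(b,l)$ be good, with $k+l\ne0$. Put
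\[
 \zeta_1=a\cos(k\cdot x)+b\cos(l\cdot x+\phi),\qquad \zeta_2=-a\sin(k\cdot x)+b\sin(l\cdot x+\phi).
\]
Then
\[
 [\zeta_1\otimes\zeta_1+\zeta_2\otimes\zeta_2]^\circ=(a\otimes b+b\otimes a)\cos((k+l)\cdot x+\phi)=:S .
\]
Replacing $\phi$ by $\phi+\pi$ changes the sign of $S$. Hence Lemma~\ref{lem:steer}(2) gives $\R(0,0,S)\subset\cA$, and Lemma~\ref{lem:steer}(3) shows that
\[
 \big((b\cdot(k+l))\,a+(a\cdot(k+l))\,b,\ k+l\big)\quad\text{is good.}
\]

Apply this to the modes in \eqref{eq:N1}, which are not parallel. We obtain a good pair $(c,n)$ with $n=k+l$ and $c\cdot n=2(b_k\cdot l)(b_l\cdot k)\ne0$. Normalize $c\cdot n=1$. If $(c,jn)$ is good, then combining it with $(c,n)$ shows that $(2(j+1)c,(j+1)n)$ is good. By induction $(c,jn)$ is good for all $j\ge1$. Since $V$ is closed, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blow}}

Fix a smooth, odd, $2\pi$-periodic function $g\ne0$ that is nonnegative on $[0,\pi]$ and vanishes on $[1,\pi]$. Put $\Xi=(0,c\,g(n\cdot x),0)$.

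\begin{lemma}\label{lem:virial}
For all $M,T>0$ there is $A>0$ such that, if $\|X_0\|_*\le M$ and $\sup_{[0,T]}|W|\le1$, then the solution of \eqref{eq:relax} with datum $X_0+A\Xi$ has $T_*\le T$.
\end{lemma}

\begin{proof}
Let $X^0$ be the solution with datum $X_0$ and the same noise. Choose $t_0\le T$, independent of $X_0$, $W$ and $A$, such that $\|u^0\|_{L^\infty}\le C$ on $[0,t_0]$ and $t_0|n|(\epsilon^{-1}+\delta^{-1})^{1/2}\le1$. Suppose that the solution $X$ with datum $X_0+A\Xi$ exists on $[0,t_0]$.

The difference $X-X^0$ solves a homogeneous linear symmetric hyperbolic system. Its zeroth-order coefficients are bounded and its maximal speed is $(\epsilon^{-1}+\delta^{-1})^{1/2}$. It is therefore supported in the slab $\{n\cdot x\in[-2,2]+2\pi\Z\}$. Let $\phi$ be smooth and $2\pi$-periodic with $\phi(r)=r$ on $[-2,2]$, and put
\[
 F(t)=\int\phi(n\cdot x)\,n\cdot(u-u^0)\,dx .
\]
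We have $\phi'=1$ on the slab and $\int(p-p^0)\,dx=0$. Hence $F'=\int n\cdot(U-U^0)n\,dx$, and the stress equation yields
\[
 \delta F''+F'=\int\big((n\cdot u)^2-(n\cdot u^0)^2\big)dx\ge\frac12\int\big(n\cdot(u-u^0)\big)^2dx-C\ge c_1F^2-C .
\]
Moreover $F(0)=c_2A$ with $c_2>0$, and $F'(0)=0$.

For large $A$, the right side is at least $c_1F^2/2$ as long as $F\ge F(0)/2$. Multiplying by $e^{t/\delta}$, we see that $F$ is nondecreasing and that
\[
 F(t)\ge c_2A+c_3\int_0^t(t-s)F(s)^2\,ds\qquad(0\le t\le t_0),
\]
with $c_3>0$ independent of $A$. Thus $F$ dominates the solution of $G''=c_3G^2$, $G(0)=c_2A$, $G'(0)=0$. That solution blows up at time $CA^{-1/2}$, which is less than $t_0$ for large $A$. This is a contradiction.
\end{proof}

To prove (1), we may use the norm $\|\cdot\|_*$. Take $A$ from Lemma~\ref{lem:virial} for $M+1$ and $T/2$. By Lemma~\ref{lem:slab} there is an event of positive probability, independent of $X_0$, on which the state at some time $t<T/2$ is $X_0'+A\Xi$ with $\|X_0'\|_*\le M+1$. This holds up to the mean of $U$, which does not affect the lifespan. Intersecting with the independent event $\{\sup_{s\le T/2}|W(t+s)-W(t)|\le1\}$ proves (1).

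For (2), it remains to consider the event $\{T_*=\infty\}$. Fix $M$. Let $\tau_1$ be the first time at which $\|X\|_{H^m}\le M$, and let $\tau_{j+1}$ be the first such time in $[\tau_j+1,T_*)$, with $\inf\emptyset=\infty$. By (1) and the strong Markov property, $\Prob(\tau_{j+1}<\infty)\le(1-c)\Prob(\tau_j<\infty)$. So almost surely only finitely many $\tau_j$ are finite. Letting $M\to\infty$ through the integers proves (2).

Finally, a solution started from an invariant probability measure survives up to time $1$ almost surely. This contradicts (1), and (3) follows.\qed

\section{Vanishing parameters: metastability and the pressure}\label{sec:limit}

From now on $d=2$ and $\eta\le1$. With $\sigma=\dive U$, system \eqref{eq:relax} gives
\begin{equation}\label{eq:sigma}
 \epsilon\partial_tp+\dive u=0,\qquad du=-(\sigma+\nabla p)\,dt+dW,\qquad \delta\partial_t\sigma+\sigma=\dive(u\otimes u)-\Delta u .
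\end{equation}
The gradient part $w=\cQ u$ is differentiable in time, since $\cQ W=0$. We use the variables
\begin{equation}\label{eq:vars}
 z=\cP(u-\delta\sigma),\qquad \xi=w+\delta\partial_tw=w-\delta(\cQ\sigma+\nabla p),\qquad \rho=p+\delta\partial_tp=p-\frac\delta\epsilon\dive w .
\end{equation}
Combinations of this kind appear in \cite{BNP,HRYZ,WL1}. By \eqref{eq:sigma} they satisfy
\begin{gather}
 dz=(\Delta z-B(z)+g)\,dt+dW,\label{eq:z}\\
 \partial_t\xi+\nabla(\rho-\Pi(z))=\Delta\xi-\cB+e,\qquad \epsilon\partial_t\rho+\dive\xi=0,\label{eq:xi}
\end{gather}
where
\begin{gather*}
 g=\delta\Delta\cP\sigma-\cP\dive(u\otimes u-z\otimes z),\qquad \cB=\cQ\dive(z\otimes\xi+\xi\otimes z+\xi\otimes\xi),\\
 e=\Delta(w-\xi)-\cQ\dive\big(u\otimes u-(z+\xi)\otimes(z+\xi)\big).
\end{gather*}
Since $\xi$ is a gradient, $\nabla\xi$ is symmetric. Hence $(z\otimes\xi+\xi\otimes z):\nabla\xi=z\cdot\nabla|\xi|^2$, which has integral zero. So the large field $z$ drops out of the acoustic energy balance, and Ladyzhenskaya's inequality gives
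\begin{equation}\label{eq:cancel}
 |\langle\cB,\xi\rangle|=\Big|\int(\xi\otimes\xi):\nabla\xi\,dx\Big|\le C_*\|\xi\|_0\|\xi\|_1^2 .
\end{equation}

\subsection{A pathwise estimate}

Put $R=\eta^{-\alpha}$, and let $\tau$ be the first time $t$ at which
\[
 \sup\big\{|W(s)-W(s')|\,|s-s'|^{-1/3}:\ 0\le s'<s\le t,\ s-s'\le1\big\}
\]
reaches $R$. This is an almost surely finite stopping time. Fernique's theorem on the intervals $[j,j+2]$ gives $\Prob(\tau\le T)\le C(T+1)e^{-cR^2}$. This proves \eqref{eq:life} for small $\eta$.

\begin{proposition}\label{prop:path}
For each integer $m\ge14$ there are $K,\alpha_m>0$, depending only on $m$, with the following property. If $\alpha\le\alpha_m$ and $\eta$ is small enough, then $\tau<T_*$, and on $[0,\tau]$
\begin{gather}
 \|u\|_m+\sqrt\epsilon\|p\|_m+\|\sigma\|_{m-2}\le R^K,\label{eq:high}\\
 \|\xi\|_6+\|u-z\|_6+\|g\|_4+\|e\|_2\le\eta^{1/16}.\label{eq:small}
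\end{gather}
\end{proposition}

\begin{proof}
For small $\eta$ we have $\|X_0\|_{H^m}\le R$. Consider an interval $[0,t_1]$, with $t_1\le\tau$ and $t_1<T_*$, on which
\begin{equation}\label{eq:boot}
 \|u\|_2\le L:=R^{16},\qquad \|\xi\|_0\le\frac1{2C_*}.
\end{equation}
Both inequalities are strict at $t=0$. We write $\Lambda$ for quantities bounded by $CR^{K'}$, where $K'$ depends only on $m$, and neither $C$ nor $K'$ depends on $t_1$.

As in \cite{CrF}, we subtract a strongly damped Ornstein-Uhlenbeck process. Put $\zeta=W-W^\lambda$ with $\lambda=C_0R^3$, so that $d\zeta=dW-\lambda\zeta\,dt$ and $\zeta(0)=0$. By \eqref{eq:avg} we can fix $C_0$ so that $\|\nabla\curl\zeta\|_{L^\infty}\le1/2$ on $[0,\tau]$. All Sobolev norms of $\zeta\in H_0$ are then bounded.

\textbf{Step I. High norms.} For $k\ne0$ consider the Fourier coefficients
\[
 y=\widehat{(u-\zeta)}(k),\quad r=\sqrt\epsilon\,\frac{ik}{|k|}\hat p(k),\quad s=\frac{\hat\sigma(k)}{|k|},\quad f=\lambda\hat\zeta(k),\quad h=\frac{\big(\dive(u\otimes u)-\Delta\zeta\big)^{\wedge}(k)}{|k|}.
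\]
Let $y_\parallel$ be the component of $y$ along $k$. Then \eqref{eq:sigma} reads
\[
 y'=-|k|s-\frac{|k|}{\sqrt\epsilon}r+f,\qquad r'=\frac{|k|}{\sqrt\epsilon}y_\parallel,\qquad \delta s'=-s+|k|y+h .
\]
The energy $E_0=|y|^2+|r|^2+\delta|s|^2$ satisfies $E_0'=-2|s|^2+2\operatorname{Re}(f\cdot\bar y+h\cdot\bar s)$. Put
\[
 \varkappa=\min(|k|^2,\eta^{-1}),\qquad I=\frac\varkappa{|k|}\operatorname{Re}\Big(\Big(-\delta s+\frac{\sqrt\epsilon}2r\Big)\cdot\bar y\Big).
\]
We have $1\le\varkappa\le|k|^2$, and each of $\varkappa\delta$, $\varkappa\epsilon$ and $\varkappa\delta^2/\epsilon$ is at most $1$. Hence $|I|\le E_0$, and
\begin{align*}
 I'={}&-\varkappa|y|^2+\frac\varkappa2|y_\parallel|^2-\frac\varkappa2|r|^2+\varkappa\delta|s|^2+\frac\varkappa{|k|}\operatorname{Re}\big((s-h)\cdot\bar y\big)\\
 &+\varkappa\Big(\frac\delta{\sqrt\epsilon}-\frac{\sqrt\epsilon}2\Big)\operatorname{Re}(s\cdot\bar r)+\frac\varkappa{|k|}\operatorname{Re}\Big(\Big(-\delta s+\frac{\sqrt\epsilon}2r\Big)\cdot\bar f\Big)\\
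 \le{}&-\frac\varkappa4\big(|y|^2+|r|^2\big)+C\big(|s|^2+|h|^2\big)+CE_0^{1/2}|f| .
\end{align*}
For a small absolute constant $c_0$, the quantity $E_k=E_0+c_0I$ is therefore comparable to $E_0$ and satisfies
\[
 E_k'\le-c\varkappa E_k+C\big(|h|^2+|f|^2\big).
\]
Let $\mathcal E=\sum_k|k|^{2m}E_k$. Since $\|\dive(u\otimes u)\|_{m-1}\le CL\|u\|_m$ by \eqref{eq:boot},
\[
 \mathcal E'\le-c\sum_k\varkappa|k|^{2m}E_k+CL^2\sum_k|k|^{2m}|y|^2+\Lambda .
\]
If $32\alpha<1$ and $\eta$ is small, then the terms of the second sum with $|k|\ge C_1L$ are absorbed by half of the first sum, for a suitable constant $C_1$. The remaining terms contribute at most $CL^2(C_1L)^{2m}\|u-\zeta\|_0^2\le\Lambda$. Thus $\mathcal E'\le-c\mathcal E/2+\Lambda$, and so $\mathcal E\le\Lambda$. The last equation of \eqref{eq:sigma} then bounds $\sigma$. Altogether,
\begin{equation}\label{eq:step1}
 \|u\|_m+\sqrt\epsilon\|p\|_m+\|\sigma\|_{m-2}\le\Lambda .
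\end{equation}
Since $u-z-\xi=(w-\xi)+\delta\cP\sigma$ and $\delta/\sqrt\epsilon\le\sqrt\eta$, it follows that
\begin{equation}\label{eq:step1b}
 \|w-\xi\|_{m-2}+\|u-z-\xi\|_{m-2}+\|e\|_2\le\Lambda\sqrt\eta .
\end{equation}

\textbf{Step II. Acoustic waves.} The drift in \eqref{eq:z} equals $\Delta\cP u-B(u)$, which is bounded by $\Lambda$ in $H^{m-2}$. Hence $\Pi=\Pi(z)$ satisfies the hypothesis of \eqref{eq:avg} in $H^1$, with $H=\Lambda$. For $\ell=\eta^{-1/2}$ we obtain
\[
 \|\Pi-\Pi^\ell\|_1+\sqrt\epsilon\|\partial_t\Pi^\ell\|_1\le\Lambda\eta^{1/6}.
\]
By \eqref{eq:xi}, the function $q_\ell=\rho-\Pi^\ell$ satisfies
\[
 \partial_t\xi+\nabla q_\ell=\Delta\xi-\cB+e+\nabla(\Pi-\Pi^\ell),\qquad \epsilon\partial_tq_\ell+\dive\xi=-\epsilon\partial_t\Pi^\ell .
\]
Put $J=\|\xi\|_0^2+\epsilon\|q_\ell\|_0^2$. By \eqref{eq:cancel}, \eqref{eq:boot} and \eqref{eq:step1b},
\[
 J'\le-\|\xi\|_1^2+\Lambda\eta^{1/6}J^{1/2}.
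\]
The right side of the equation for $\xi$ is bounded by $\Lambda$ in $L^2$. Therefore
\[
 \frac d{dt}\,\epsilon\langle\xi,\nabla(-\Delta)^{-1}q_\ell\rangle\le-\epsilon\|q_\ell\|_0^2+\|\xi\|_0^2+\Lambda\eta^{1/6}J^{1/2}.
\]
The functional $\widetilde J=J+\frac\epsilon2\langle\xi,\nabla(-\Delta)^{-1}q_\ell\rangle$ is comparable to $J$ and satisfies $\widetilde J'\le-J/2+\Lambda\eta^{1/6}J^{1/2}$. Since $\dive u_0=0$, we have $J(0)\le\Lambda\eta$. It follows that $\|\xi\|_0\le\Lambda\eta^{1/6}$.

Interpolating with $\|\xi\|_{12}\le\Lambda$ and using \eqref{eq:step1b}, we find
\[
 \|\xi\|_6+\|u-z\|_6+\|g\|_4+\|e\|_2\le\Lambda\eta^{1/12}.
\]
For small $\alpha$ and $\eta$ this gives \eqref{eq:small}, and it improves the second bound in \eqref{eq:boot}.

\textbf{Step III. The solenoidal part.} We now use only $\|g\|_1\le1$. By \eqref{eq:z}, the vorticity $\Omega=\curl(z-\zeta)$ solves
\[
 \partial_t\Omega+z\cdot\nabla\Omega-\Delta\Omega=\curl(g+\Delta\zeta+\lambda\zeta)-z\cdot\nabla\curl\zeta .
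\]
The $L^2$ norm of the right side is at most $CR^3+\frac12\|\Omega\|_0$. Testing with $\Omega$ and using $\|\Omega\|_0\le\|\Omega\|_1$ gives $\|\Omega\|_0\le CR^3$. Next,
\[
 \|z\cdot\nabla\Omega\|_0\le C\|z\|_1\|\Omega\|_0^{1/4}\|\Omega\|_2^{3/4}\le CR^{15/4}\|\Omega\|_2^{3/4}.
\]
Testing with $-\Delta\Omega$ therefore gives $\frac d{dt}\|\Omega\|_1^2+\|\Omega\|_2^2\le CR^{30}$, so that $\|\Omega\|_1\le CR^{15}$. Hence $\|u\|_2\le CR^{15}<L$ for small $\eta$.

Both bounds in \eqref{eq:boot} have been improved, so they hold on $[0,\tau]\cap[0,T_*)$. Since $u$ stays bounded there, $\tau<T_*$. Finally, \eqref{eq:step1} gives \eqref{eq:high}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stat}}

Apply Proposition~\ref{prop:path} with $m=14$, and put $\theta=\eta^{1/16}$. Let $\bar z$ be the global solution of \eqref{eq:z} with $g$ replaced by $g\mathbf 1_{t<\tau}$ and with $\bar z(0)=z(0)$. Then $\bar z=z$ on $[0,\tau]$, and Lemma~\ref{lem:mom} applies to $\bar z$. Fix $\vartheta\le\vartheta_0/8$ for which Lemma~\ref{lem:HM} holds. We claim that, for $t\ge s$,
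\begin{equation}\label{eq:mix}
 \big|\E[\varphi(\bar z(t))\,|\,\cF_s]-\mu(\varphi)\big|\le C\|\varphi\|_{(\vartheta)}\big(e^{-\gamma(t-s)}+\theta\big)e^{2\vartheta\|\bar z(s)\|_1^2}.
\end{equation}
The argument is the usual transfer of a spectral gap to a perturbed process, as in \cite{HM08}.

Choose $s=t_0\le t_1<\dots<t_n=t$, with the first step of length at most $1$ and the others of length $1$. Let $v_j$ solve \eqref{eq:ns} with $v_j(t_j)=\bar z(t_j)$. On $[t_j,t_{j+1}]$, the vorticity equation for $\Upsilon=\bar z-v_j$ gives
\[
 \frac d{dt}\|\Upsilon\|_1^2+2\|\Upsilon\|_2^2\le2\|\Upsilon\|_{L^\infty}\|v_j\|_2\|\Upsilon\|_1+2\theta\|\Upsilon\|_1 .
\]
We use $\|\Upsilon\|_{L^\infty}\le C\|\Upsilon\|_1^{1/2}\|\Upsilon\|_2^{1/2}$, Young's inequality and Gronwall's lemma to obtain
\begin{equation}\label{eq:onestep}
 \|\Upsilon(t_{j+1})\|_1^2\le C\theta^2\exp\Big(C\int_{t_j}^{t_{j+1}}\|v_j\|_2^{4/3}\Big)\le C\theta^2\exp\Big(\vartheta\int_{t_j}^{t_{j+1}}\|v_j\|_2^2\Big).
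\end{equation}
Put $\psi_j=P_{t-t_j}\varphi-\mu(\varphi)$. The Markov property gives $\E[\psi_{j+1}(v_j(t_{j+1}))\,|\,\cF_{t_j}]=\psi_j(\bar z(t_j))$. Therefore
\[
 \E[\varphi(\bar z(t))\,|\,\cF_s]-\mu(\varphi)=\psi_0(\bar z(s))+\sum_{j<n}\E\big[\psi_{j+1}(\bar z(t_{j+1}))-\psi_{j+1}(v_j(t_{j+1}))\,\big|\,\cF_s\big].
\]
By Lemma~\ref{lem:HM} and the mean value theorem, the $j$th difference is at most
\[
 C\|\varphi\|_{(\vartheta)}e^{-\gamma(t-t_{j+1})}\big(e^{\vartheta\|\bar z\|_1^2}+e^{\vartheta\|v_j\|_1^2}\big)\|\Upsilon\|_1,
\]
evaluated at time $t_{j+1}$. The Cauchy-Schwarz inequality, \eqref{eq:onestep} and Lemma~\ref{lem:mom} now give \eqref{eq:mix}.

Taking $s=0$ in \eqref{eq:mix} proves \eqref{eq:ens} for $\bar z$, without the indicator. Next let $\widetilde\varphi=\varphi-\mu(\varphi)$. By \eqref{eq:mix} and Lemma~\ref{lem:mom},
\[
 \big|\E[\widetilde\varphi(\bar z(s))\widetilde\varphi(\bar z(s'))]\big|\le C_\varphi\big(e^{-\gamma|s-s'|}+\theta\big).
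\]
Integrating over $[0,t]^2$ proves \eqref{eq:time} for $\bar z$, without the stopping time.

It remains to pass from $\bar z$ to $u$. On $[0,\tau]$, \eqref{eq:small} gives $|\varphi(u)-\varphi(\bar z)|\le C_\varphi\theta(1+\|\bar z\|_1)^N$ for some $N$. All moments of $\|\bar z(t)\|_1$ are bounded uniformly in $t$ and $\eta$. By the Cauchy-Schwarz inequality and \eqref{eq:life}, the event $\{\tau\le t\}$ contributes at most $C_\varphi T_\eta^{-1/2}\le C_\varphi\theta$. This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:pressure}}

Choose $m\ge14$ with $3/(m-2)\le\nu/2$, and work on $[0,\tau]$. As before, $\Lambda$ denotes a quantity bounded by $CR^{K'}$ with $K'=K'(m)$. We write $\theta$ for any quantity $\mathcal O(\epsilon^\kappa)$, where $\kappa>0$ depends only on $\nu$ and may decrease finitely many times.

Since $\epsilon\le\eta\le\epsilon+\epsilon^{2\nu}$, the right side of \eqref{eq:small} is of type $\theta$. Also $R\le\epsilon^{-\alpha}$, so $\Lambda\theta$ is of type $\theta$ when $\alpha$ is small. By \eqref{eq:life}, $\Prob(\tau\le T_\eta)$ is smaller than any power of $\epsilon$. Set
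\[
 a=\frac\xi{\sqrt\epsilon},\qquad q=\rho-\Pi(z),\qquad D^2=1+\|a\|_1^2+\|q\|_1^2,\qquad \chi=\frac\delta{\sqrt\epsilon}\le\epsilon^\nu .
\]

\textbf{Step I. The errors at the acoustic scale.} By \eqref{eq:high} and \eqref{eq:vars}, $\|a\|_{m-2}+\|q\|_{m-2}\le\Lambda\epsilon^{-1/2}$. Interpolation gives
\[
 \|a\|_6+\|q\|_6\le\Lambda\epsilon^{-\nu/2}D .
\]
Eliminating $w$ from \eqref{eq:vars} yields
\[
 (1-\chi^2\Delta)p=q+\Pi(z)+\chi\dive a+\chi^2\dive\sigma,
\]
so $\|p\|_5\le\Lambda\epsilon^{-\nu/2}D$. Now $w-\xi=\sqrt\epsilon\,\chi(\cQ\sigma+\nabla p)$ and $p-\rho=\chi\epsilon^{-1/2}\dive w$. Together with the definition of $e$, this gives
\begin{equation}\label{eq:fine}
 \epsilon^{-1/2}\big(\|w-\xi\|_4+\|e\|_0\big)+\|p-\rho\|_1\le\theta D .
\end{equation}
From \eqref{eq:small} we also have
\begin{equation}\label{eq:crude}
 \|\xi\|_2+\|\partial_t\xi+\nabla q\|_0\le\theta .
\end{equation}

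\textbf{Step II. Three It\^o identities.} We write $\simeq$ for equality up to the differential of a martingale. For fixed $\epsilon$ all integrands are bounded on $[0,\tau]$, so the stopped stochastic integrals have mean zero. Define the polynomial map
\[
 \Pi_1(v)=D\Pi(v)(\Delta v-B(v))+\sum_j\Pi(h_j).
\]
By \eqref{eq:z} and \eqref{eq:xi},
\[
 dq=-\epsilon^{-1/2}\dive a\,dt-\big(\Pi_1(z)+D\Pi(z)g\big)dt-\sum_jD\Pi(z)h_j\,d\beta_j .
\]
In the differential of $\|a\|_0^2+\|q\|_0^2$, the terms of order $\epsilon^{-1/2}$ cancel, and the It\^o correction is $\Gamma(z)$. By \eqref{eq:cancel}, $\epsilon^{-1}|\langle\cB,\xi\rangle|\le C_*\|\xi\|_0\|a\|_1^2\le\theta D^2$. By \eqref{eq:fine}, $\epsilon^{-1}|\langle e,\xi\rangle|\le\theta D^2$. Hence
\begin{equation}\label{eq:I1}
 d\big(\|a\|_0^2+\|q\|_0^2\big)\simeq\big(-2\|a\|_1^2+\Gamma(z)-2\langle q,\Pi_1(z)\rangle+\mathcal O(\theta D^2)\big)dt .
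\end{equation}
The process $\xi$ has no martingale part, and $\|\dive a\|_0=\|a\|_1$. So \eqref{eq:crude} gives the equipartition identity
\begin{equation}\label{eq:I2}
 d\langle\xi,\nabla q\rangle\simeq\big(\|a\|_1^2-\|q\|_1^2+\mathcal O(\theta D^2)\big)dt .
\end{equation}
Finally, let $\Psi$ be $\Pi$ or $\Psi_1:=(-\Delta)^{-1}\Pi_1$. Both are continuous polynomial maps from $H^6$ to $H^1$. Thus $\Psi(z)$ and its drift are bounded by $\Lambda$ in $H^1$, and \eqref{eq:crude} gives
\begin{equation}\label{eq:I3}
 d\langle\xi,\nabla\Psi(z)\rangle\simeq\big(-\langle\nabla q,\nabla\Psi(z)\rangle+\mathcal O(\theta)\big)dt .
\end{equation}

\textbf{Step III. Averaging.} Put
\[
 G=1+\|a\|_0^2+\|q\|_0^2+\langle\xi,\nabla q\rangle-2\langle\xi,\nabla\Psi_1(z)\rangle .
\]
By \eqref{eq:crude}, $\frac12(\|a\|_0^2+\|q\|_0^2)\le G\le2D^2$ for small $\epsilon$. Also $G(0)\le C$, because $\rho(0)=p_0$ and $\|a(0)\|_0\le C\chi$. Since $\langle\nabla q,\nabla\Psi_1\rangle=\langle q,\Pi_1\rangle$, the identities \eqref{eq:I1}--\eqref{eq:I3} combine to
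\begin{equation}\label{eq:G}
 dG\simeq\big(-\|a\|_1^2-\|q\|_1^2+\Gamma(z)+\mathcal O(\theta D^2)\big)dt .
\end{equation}

The drift of $e^{t/4}G$ is at most $e^{t/4}(1+\Gamma(z))$, and $\sup_t\E\,\Gamma(\bar z(t))\le C$. Hence $\E[G(t)\mathbf 1_{t<\tau}]\le C$. Moreover $G(\tau)\le\Lambda/\epsilon$, so $\E[G(\tau)\mathbf 1_{\tau\le t}]\le C$ for $t\le T_\eta$. Thus $\E\,G(t\wedge\tau)\le C$.

Integrating \eqref{eq:G} and taking expectations now gives $\av{D^2}\le C$ for $1\le t\le T_\eta$, and then
\[
 \av{\|a\|_1^2+\|q\|_1^2}=\av{\Gamma(z)}+\mathcal O(t^{-1}+\theta).
\]
The boundary terms in \eqref{eq:I2} and \eqref{eq:I3} are $\mathcal O(\theta)$ in mean. Therefore
\[
 \av{\|a\|_1^2-\|q\|_1^2}=\mathcal O(\theta),\qquad \av{\langle\nabla q,\nabla\Pi(z)\rangle}=\mathcal O(\theta).
\]
By \eqref{eq:mix} and \eqref{eq:life}, we have $\av{\varphi(z)}=\mu(\varphi)+\mathcal O(t^{-1}+\theta)$ for $\varphi=\Gamma$ and for $\varphi=\|\nabla\Pi\|_0^2$. Consequently both $\av{\|a\|_1^2}$ and $\av{\|q\|_1^2}$ equal $\frac12\mu(\Gamma)+\mathcal O(t^{-1}+\theta)$.

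By \eqref{eq:fine}, in $H^1$ we have
\[
 p=\Pi(z)+q+\mathcal O(\theta D),\qquad \epsilon^{-1/2}w=a+\mathcal O(\theta D).
\]
Also $\|\Pi(z)-\Pi(\cP u)\|_1\le\Lambda\delta$. Expanding the squares proves \eqref{eq:p1}--\eqref{eq:p3}.

\textbf{Step IV. Positivity.} The number $\mu(\Gamma)$ is finite by Lemma~\ref{lem:HM}. Suppose that $\Gamma(v)=0$, and write $v=\nabla^\perp\psi$. For $h=b_k\cos(k\cdot x)$,
\[
 \Delta\big(D\Pi(v)h\big)=2\sin(k\cdot x)\,(b_k\cdot\nabla)(k\cdot v).
\]
Since $b_k$ is parallel to $k^\perp$, this forces $(k^\perp\cdot\nabla)^2\psi=0$. So the spectrum of $\psi$ lies on the line $\R k$. As $\mathcal K$ contains two non-parallel vectors, $v=0$. The Dirac mass at $0$ is not invariant for \eqref{eq:ns}, and therefore $\mu(\Gamma)>0$.\qed

\begin{remark}\label{rem:filter}
Let $I\subset[0,\tau]$ be an interval of length at most $1$. Integrating \eqref{eq:crude} gives $\|\int_I\nabla q\,dt\|_0\le\theta$. Also $\|\int_I(\rho-p)\,dt\|_1\le2\delta\sup_I\|p\|_1\le\theta$. Hence $\|\int_I(p-\Pi(\cP u))\,dt\|_1=\mathcal O(\epsilon^\kappa)$. The average of $p$ over a time window of length $\epsilon^{\kappa/2}$ is thus a consistent approximation of the corresponding average of the incompressible pressure.
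\end{remark}

\section{Conclusions}\label{sec:concl}

Under random forcing, the limits $t\to\infty$ and $\epsilon,\delta\to0$ in \eqref{eq:relax} cannot be interchanged. For fixed parameters there is no statistical equilibrium. For small parameters on $\T^2$, the velocity samples the Navier-Stokes equilibrium for a stretched exponential time. The instantaneous pressure carries a bias that no choice of the parameters in the range $\delta\le\epsilon^{1/2+\nu}$ removes, but a short time average does.

Several questions are not settled here. We have not shown that $T_*$ is almost surely finite, since Theorem~\ref{thm:blow} allows escape to infinity in infinite time. The exponents $\alpha$, $\kappa$ and $1/16$ are not optimized. Theorems~\ref{thm:stat} and~\ref{thm:pressure} use the global regularity and mixing of two-dimensional flows, and we do not prove three-dimensional analogues.

\end{document}
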